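# The sharp dimension threshold for polynomial equidistribution on unstable leaves of strata

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sanchez proved that measures of almost full dimension on an unstable leaf of an affine invariant submanifold equidistribute at a polynomial rate. We replace "almost full" by an explicit geometric threshold that does not involve the spectral gap. Any loss of dimension smaller than 1 is allowed in every affine invariant submanifold. The threshold is optimal for every component of every stratum of genus at least two. In $\mathcal H(2)$, any positive dimension suffices.

## 1. Introduction

Let $G=\mathrm{SL}_2(\mathbb R)$, $a_t=\operatorname{diag}(e^t,e^{-t})$ and $u_s=\begin{pmatrix}1&s\\0&1\end{pmatrix}$. Let $\mathcal M$ be an affine invariant submanifold of unit-area translation surfaces, with affine probability measure $\mu$.

The real tangent space of the cone over $\mathcal M$ at $x$ splits $G$-invariantly as $E_x\oplus V_x$. Here $E_x=\operatorname{span}(\operatorname{Re}x,\operatorname{Im}x)$, and $V_x$ is its symplectic complement, called $H^{(0)}$ in [S]. Let $V^{\rm rel}\subset V$ be the kernel of the map $c\mapsto\bar c$ to absolute cohomology, and let $V^{\rm abs}=V/V^{\rm rel}$. Put
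$$d=d(\mathcal M)=\dim V,\qquad m=\dim V^{\rm rel},$$
and assume $d\ge1$.

Let $\|\cdot\|_x$ be the Avila–Gouëzel–Yoccoz (AGY) norm and $\mathcal B_x=\{w\in V_x:\|w\|_x\le 1/4\}$. For $w\in\mathcal B_x$, the surface $x+w$ has periods $(\operatorname{Re}x+w,\operatorname{Im}x)$. The points $u_\sigma(x+w)$ fill a piece of the unstable leaf of $x$.

Write $\operatorname{sys}(x)$ for the length of the shortest saddle connection. Put $\|f\|=\sup|f|+\operatorname{Lip}(f)$, using the AGY metric, and
$$\operatorname{Err}_T(f,y)=\Big|\int_0^1f(a_Tu_\sigma y)\,d\sigma-\int f\,d\mu\Big|.$$
We consider probability measures $\rho$ on $\mathcal B_x$ that satisfy, at one scale $\delta\in(0,1)$ and with some $b\ge1$,
$$\rho(B(w,\delta))\le b\,\delta^{\alpha}\quad\text{for all }w.\tag{1.1}$$

### Previous results

For smooth $\rho$, exponential equidistribution is due to Eskin–Mirzakhani–Mohammadi [EMM2]. Sanchez [S], adapting [V, LM], treats $\alpha=d-\varepsilon$ at times $\frac18\log\frac1\delta\le T\le\frac14\log\frac1\delta$. He needs $\varepsilon$ to be smaller than an unspecified constant coming from the mixing rate. I know of no later improvement of this threshold.

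In $\mathcal H(2)$, where $d=2$, Rached [R] and Tang [T] proved effective closing lemmas. Tang obtains transverse dimension almost 1, and notes that [S] requires dimension almost 2.

For individual horocycle arcs, Forni [Fo2] proved convergence along a set of times of density one, without a rate. More is known in certain rank one loci [BSW, CWY].

### New results

Let $d_*$ be the maximum of $d(\mathcal N)$ over affine invariant submanifolds $\mathcal N\subsetneq\mathcal M$, with $d_*=0$ if there are none. Define
$$\alpha_*=\max\{d_*,\ \min(m,d-1)\}\ \le\ d-1 .$$

**Theorem 1.** *Let $\alpha>\alpha_*$ and $A\ge1$. There are $C,\kappa>0$, depending only on $\mathcal M,\alpha,A$, with the following property. If $x\in\mathcal M$, $\rho$ satisfies (1.1), and $\log\frac1\delta\le T\le A\log\frac1\delta$, then for every bounded Lipschitz $f$,*
$$\int\operatorname{Err}_T(f,x+w)\,d\rho(w)\le C\,b\,\operatorname{sys}(x)^{-1}\|f\|\,\delta^\kappa.\tag{1.2}$$

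**Optimality.** Suppose $\alpha_*=d(\mathcal N)$ for some $\mathcal N\subsetneq\mathcal M$. Take $x\in\mathcal N$, and let $\rho$ be normalized Lebesgue measure on the part of $\mathcal B_x$ tangent to $\mathcal N$. Then (1.1) holds with $\alpha=\alpha_*$ at all scales, but all translates stay in $\mathcal N$. So the theorem fails at $\alpha=\alpha_*$.

This applies to every component of a stratum of genus at least two. Indeed, moving the branch points of a square-tiled surface independently gives a locus $\mathcal N$ of torus covers with $d(\mathcal N)=m$, so $\alpha_*=d_*$. For $\mathcal H(2)$ we get $\alpha_*=0$.

**Corollary 2.** *Let $0<a\le1\le A$ and $\varepsilon<a(d-\alpha_*)$. If (1.1) holds with $\alpha=d-\varepsilon$, then (1.2) holds for $a\log\frac1\delta\le T\le A\log\frac1\delta$, with constants depending also on $a$. In particular, on the time interval of [S], every $\varepsilon<1/8$ works for every $\mathcal M$.*

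*Proof.* A ball of radius $\delta^a$ has mass $\ll b(\delta^a)^{d-\varepsilon/a}$. Apply Theorem 1 at scale $\delta^a$. ∎

**Corollary 3.** *For every $x\in\mathcal M$, the arcs $a_Tu_{[0,1]}(x+w)$ equidistribute to $\mu$ as $T\to\infty$, for all $w\in\mathcal B_x$ outside a set of Hausdorff dimension at most $\alpha_*$. For each bounded Lipschitz $f$, the error decays exponentially outside a set of dimension at most $\alpha_*$.*

*Proof.* Let $\rho$ satisfy (1.1) at all scales, with $\alpha>\alpha_*$. Apply (1.2) at the times $T_i=\frac4\kappa\log i$, with $\delta=e^{-T_i}$. By Borel–Cantelli, for $\rho$-a.e. $w$ the error at $T_i$ is eventually at most $i^{-2}$. The error is Lipschitz in $T$, so it is $O_w(e^{-\kappa T/4})$. Frostman's lemma gives the second assertion. A countable dense family of test functions gives the first. ∎

The proof of Theorem 1 is by contradiction and gives no value for $\kappa$. It makes no claim about a prescribed single arc.

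### Method

We study entropy transverse to the $G$-orbits. Hodge theory shows that this entropy essentially never decreases (§3), so it is nearly constant on some long time interval. An inverse theorem (§4) then shows that the measure locally fills $W\times W$, for a subspace $W\subset V$ whose volume does not grow. A count of entropy production gives $\dim W\ge\alpha$, while failure of equidistribution gives $\dim W<d$. Such subspaces are excluded by [EM, EMM, EFW].

The use of submodularity, and the division into a "no loss" and a "gain" estimate, are inspired by Bénard–He [BH]. The inverse theorem is in the spirit of Hochman [H], and its proof counts configurations as in Katz–Tao [KT]. Step 1 of §6 is Venkatesh's argument [V], as used in [LM, S].

## 2. Preliminaries

We pass to a finite manifold cover of the source of the immersion defining $\mathcal M$, with labelled zeros, and suppress it from the notation. Fibres of $V$ along an orbit are identified by parallel transport.

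### Quoted results

**(F1)** [AGY, AG] The AGY norm is continuous and its metric is complete. An element $g\in G$ changes the norm of a real class by a factor at most $\|g\|$. It is $\|g\|^2$-Lipschitz on $\mathcal M$, and for $g$ near the identity it moves points by $O(\|g-\mathrm{Id}\|)$. On $x+\mathcal B_x$, norms and systoles vary by bounded factors.

**(F2)** [AEM, Fi1, Fo1] Along an orbit, $V^{\rm abs}$ is flat, symplectic and invariant under the Hodge star. Its Hodge form at $a_tu_sx$ is a holomorphic function of $z=s+ie^{-2t}$ with values in Siegel space. It is therefore a harmonic map to the symmetric space of positive definite forms, in which Siegel space is totally geodesic.

The Hodge norm satisfies $|\frac d{dt}\log\|\bar c\|^{H}_{a_ty}|\le1$. While $a_ty$ lies in a given compact set, the bound improves to $1-\gamma$ for some $\gamma>0$. The bundle $V^{\rm rel}$ has a flat Euclidean norm $|\cdot|$.

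**(F3)** [AG] The representation $L^2_0(\mu)$ has a spectral gap. Hence $|\langle f\circ u_s,f\rangle|\ll(1+|s|)^{-c}\|f\|^2$ when $\int f\,d\mu=0$.

**(F4)** [EMM, Proposition 2.13] For each affine invariant $\mathcal N\subsetneq\mathcal M$, including $\emptyset$, there is an $\mathrm{SO}(2)$-invariant function $f_{\mathcal N}:\mathcal M\to[1,\infty]$ with these properties.

- It is locally bounded off $\mathcal N$, and its sublevel sets are relatively compact in $\mathcal M\setminus\mathcal N$.
- $f_{\mathcal N}(gy)\asymp f_{\mathcal N}(y)$ for bounded $g$.
- There is $b_0$ such that, for every $c>0$ and all large $t$, the average of $f_{\mathcal N}$ over $a_t\mathrm{SO}(2)y$ is at most $cf_{\mathcal N}(y)+b_0$.

These functions are constructed from negative powers of the systole and of the distances to nearby sheets of $\mathcal N$. By that construction, $f_\emptyset\ll\operatorname{sys}^{-O(1)}$, and $f_{\mathcal N}\ll1+\operatorname{dist}(\cdot,\mathcal N)^{-O(1)}$ on each compact set.

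**(F5)** [EM; EMM, Proposition 2.16] Ergodic probability measures for the upper triangular group are affine. There are countably many affine invariant submanifolds.

**(F6)** [EFW, Theorem 1.2; Fi2, Corollary 1.7] The algebraic hull of $V$ is the group of all automorphisms that are trivial on $V^{\rm rel}$ and symplectic on $V^{\rm abs}$. This group preserves almost every fibre of any measurable $G$-invariant subbundle of $\bigwedge^kV$. The bundle $V^{\rm abs}$ has no zero Lyapunov exponent.

### Recurrence and volume growth

**Lemma 4.** *Let $X_t=a_tu_\sigma y$ with $\sigma$ uniform in $[0,1]$, and let $F=f_{\mathcal N}$. The following hold uniformly in $y$ and $B\ge1$.*

*(i) For $t\ge t'\ge0$, $\ \mathbb E[F(X_t);\,F(X_{t'})\le B]\ll1+Be^{-c(t-t')}$.*

*(ii) For each $\eta>0$ there are $B_\eta,c_\eta>0$ with the following property. The probability that $F(X_t)\le B$, while $F(X_{t'})>B_\eta$ for a proportion at least $\eta$ of $t'\in[t,t+L]$, is $\ll_\eta Be^{-c_\eta L}$.*

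*Proof.* Write $u_\sigma$ as a bounded lower triangular matrix times a rotation. Then (F4) gives a constant $b_1$ such that, for every $c\in(0,\frac12)$, the following holds for a suitable $\ell$ with $e^{2\ell}\in\mathbb N$. Let $\sigma_i$ be $\sigma$ truncated to $i$ digits in base $e^{2\ell}$. The Markov chain $Y_i=a_{i\ell}u_{\sigma_i}y$ satisfies
$$\mathbb E[F(Y_{i+1})\mid Y_i]\le cF(Y_i)+b_1,\qquad F(X_t)\asymp_\ell F(Y_{\lfloor t/\ell\rfloor}).$$
Iteration gives (i).

In one step the conditional expectation of $F$ is multiplied by at most $2c$ if $F(Y_i)>b_1/c$, and by at most $1+b_1$ otherwise. Since $F\ge1$, the probability of at least $\eta n/2$ steps of the first kind among $n$ steps is $\ll_\ell B(2c)^{\eta n/2}(1+b_1)^n$. Taking $c$ small gives (ii). ∎

For a $k$-plane $W\subset V_y$, let $\mathcal J(y,W)$ be the logarithm of the factor by which transport to $a_1y$ multiplies AGY volume on $W$. This function is bounded and continuous.

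**Lemma 5.** *Let $m<k<d$. Let $\omega$ be a probability measure on $\mathrm{Gr}_k(V)$ that is invariant under all $a_t,u_s$ and projects to $\mu$. Then $\int\mathcal J\,d\omega>0$.*

*Proof.* Let $\chi(y,W)$ be the Birkhoff limit of $\mathcal J$. It is $a_t$-invariant, hence $u_s$-invariant by Mautner's lemma. Suppose $\chi\le0$ on a set of positive measure.

Let $L_y\subset\bigwedge^kV_y$ consist of the vectors whose upper exponent along $a_tu_sy$ is at most 0 for a.e. $s\in\mathbb R$. We have $u_sg=l\,u_{\tilde s}$, with $l$ lower triangular and $\tilde s$ a Möbius image of $s$. So $L$ is a measurable $G$-invariant subbundle. By Fubini and (F6), for a positive measure set of $y$, the space $L_y$ is invariant under the hull and contains a line $\bigwedge^kW$.

Suppose $c\in V^{\rm rel}\setminus W$. Since $k>m$, some functional $\lambda$ on $V^{\rm abs}$ is nonzero on $W$. As $n\to\infty$, the planes $(\mathrm{Id}+n\,c\otimes\lambda)W$ converge to $(W\cap\ker\lambda)\oplus\mathbb Rc$, which contains more of $V^{\rm rel}$. Repeating this, we may assume $W\supset V^{\rm rel}$.

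Thus $L_y\supset\bigwedge^mV^{\rm rel}\wedge L'$, where $L'\subset\bigwedge^{k-m}V^{\rm abs}$ is a module for the symplectic group containing a nonzero decomposable vector. It is nontrivial because $0<k-m<\dim V^{\rm abs}$. A highest weight vector shows that $\|h|_{L'}\|\ge\|h\|$ for every symplectic $h$. So the top exponent of $V^{\rm abs}$ is at most 0, contradicting (F6). ∎

### Entropy

We write $\mathsf H$ for Shannon entropy and $\mathsf I$ for mutual information. Let $[v]_r$ be the dyadic cube of side $\asymp e^{-r}$ containing $v$. For a norm $\mathfrak n$, let $[v]_{\mathfrak n}$ be the cell containing $v$ in a tiling by parallelepipeds comparable to the unit ball. If $\mathfrak n'\le e^L\mathfrak n$ with $L\ge0$, then $[v]_{\mathfrak n}$ determines $[v]_{\mathfrak n'}$ up to $e^{O(1+L)}$ choices.

For a random $s\in[0,1]$, let $\operatorname{def}(s\mid\xi)$ be the mean relative entropy, with respect to Lebesgue measure, of the law of $s$ given $\xi$. Suppose $\operatorname{def}(s\mid\xi,v)\le\Delta$, where $\Delta\ge1$. Then
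$$\mathsf I(v;s\mid\xi)\le\Delta,\qquad \mathsf H([s]_r\mid\xi,v)=r+O(\Delta).$$

Let $s,\tilde s$ be conditionally independent copies given $(\xi,v)$. Then $\mathsf I(v;s,\tilde s\mid\xi)\le2\Delta$. The variational formula for relative entropy and the integrability of $|s-\tilde s|^{-1/2}$ give
$$\mathbb E\log(1/|s-\tilde s|)=O(\Delta).\tag{2.1}$$
If $v=(v_1,v_2)\in\mathbb R^d\times\mathbb R^d$, the two cells $[v_1+sv_2]_n$ and $[v_1+\tilde sv_2]_n$ determine $[v]_n$ up to $O(|s-\tilde s|^{-2d})$ choices. Hence
$$2\,\mathsf H([v_1+sv_2]_n\mid\xi,s)\ge\mathsf H([v]_n\mid\xi)-O(\Delta).\tag{2.2}$$

## 3. Entropy along a Teichmüller disc

**Lemma 6.** *Let $z\mapsto Q_z$ be a harmonic map from the upper half-plane to positive definite quadratic forms, Lipschitz for the hyperbolic metric. For every bounded random vector $v$ and every $\ell\ge1$,*
$$\int_0^1\mathsf H\big([v]_{Q_{s+ie^{-2\ell}}}\big)\,ds\ \ge\ \mathsf H([v]_{Q_i})-O(\sqrt\ell).$$
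*The constant depends only on the dimension and the Lipschitz constant.*

*Proof.* Let $g_Q$ be an independent Gaussian vector with covariance $Q^{-1}$, and put $\mathcal I(Q)=\mathsf I(v;v+g_Q)$. Both $\mathsf I(v;v+g_Q\mid[v]_Q)$ and $\mathsf H([v]_Q\mid v+g_Q)$ are $O(1)$. So $\mathcal I(Q)=\mathsf H([v]_Q)+O(1)$.

Let $\Gamma$ be the conditional covariance matrix of $v$ given $v+g_Q$. Then $0\le\mathbb E\Gamma\le Q^{-1}$. The derivative formulas for Gaussian channels [PV, PP, RPD] state that
$$D\mathcal I[S]=\tfrac12\mathbb E\operatorname{tr}(S\Gamma),\qquad D^2\mathcal I[S,S']=-\tfrac12\mathbb E\operatorname{tr}(S\Gamma S'\Gamma).$$

Fix $z$ and choose a basis in which $Q_z=\mathrm{Id}$. Let $S_1,S_2$ be the partial derivatives of $Q$ at $z$, so that $\|S_i\|\ll1/\operatorname{Im}z$. The harmonic map equation $\operatorname{div}(Q^{-1}\nabla Q)=0$ says that the Euclidean Laplacian $\nabla^2Q$ equals $S:=S_1^2+S_2^2$.

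Let $\Gamma_\lambda$ correspond to $e^\lambda Q_z$. By Cauchy–Schwarz, $\operatorname{tr}(S_i\Gamma S_i\Gamma)\le\operatorname{tr}(S_i^2\Gamma^2)$. Therefore
$$\nabla^2_z\,\mathcal I(e^\lambda Q_z)\ \ge\ \tfrac12\mathbb E\big[e^\lambda\operatorname{tr}(S\Gamma_\lambda)-e^{2\lambda}\operatorname{tr}(S\Gamma_\lambda^2)\big]=\frac d{d\lambda}\Big(\tfrac12e^\lambda\,\mathbb E\operatorname{tr}(S\Gamma_\lambda)\Big).$$
The expression being differentiated lies in $[0,\frac12\operatorname{tr}S]$.

Let $\varphi(z)$ be the average of $\mathcal I(e^\lambda Q_z)$ over $\lambda\in[0,\sqrt\ell]$. With $y=\operatorname{Im}z$, we obtain
$$\varphi(z)=\mathsf H([v]_{Q_z})+O(\sqrt\ell),\qquad|\nabla\varphi|\ll y^{-1},\qquad\nabla^2\varphi\ge-O(\ell^{-1/2}y^{-2}).$$
So $\psi(y)=\int_0^1\varphi(s+iy)\,ds$ satisfies $\psi''\ge-O(\ell^{-1/2}y^{-2}+y^{-1})$. For $y_0=e^{-2\ell}$, Taylor's formula gives
$$\psi(y_0)-\psi(1)=(y_0-1)\psi'(1)+\int_{y_0}^1(y-y_0)\psi''(y)\,dy\ge-O(\sqrt\ell).$$
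Finally, $\psi(1)=\varphi(i)+O(1)$. ∎

Given a base point $x$ and $s\in[0,1]$, write $\|c\|_{s,t}=\|c\|_{a_tu_sx}$. Define norms on $V_x^2$ by
$$\mathfrak n_{t_1,t_2}(v)=e^{t_1}\|v_1+sv_2\|_{s,t_2}+e^{-t_1}\|v_2\|_{s,t_2}.$$
Thus $\mathfrak n_{t,t}$ measures a transverse displacement after applying $a_tu_s$.

Choose projections $\pi_y:V_y\to V^{\rm rel}$ of bounded AGY norm, and fix a compact set $K'$. Suppose $y,y'$ are within distance $O(\Delta)$, along an orbit, of the same point of $K'$. Comparing norms at that point gives
$$\|c\|_y=e^{O(\Delta)}\big(\|\bar c\|_y^H+|\pi_yc|\big),\qquad|\pi_yc-\pi_{y'}c|\le e^{O(\Delta)}\|\bar c\|_y^H.\tag{3.1}$$
The second bound uses that $\pi_y-\pi_{y'}$ vanishes on $V^{\rm rel}$.

**Lemma 7.** *Let $1\le\sqrt t\le\Delta\le t$ and $0\le t_1,t_2\le t$. Let $\xi$ be a discrete random variable determining $x\in K'$. Let $v\in V_x^2$ be a bounded random vector, and suppose $\operatorname{def}(s\mid\xi,v)\le\Delta$. Suppose that almost surely every point of $a_{[0,t_2]}u_sx$ is within flow time $\Delta$ of $K'$. Then for every $r$,*
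$$\mathsf H([v]_{e^r\mathfrak n_{t_1,t_2}}\mid\xi,s)\ge\mathsf H([v]_r\mid\xi)-O(t^{3/4}\Delta^{1/4}).$$

*Proof.* Rescale so that $r=0$. Choose $\ell\asymp\sqrt{t/\Delta}$ with $\ell\ge1$ and $e^{2\ell}\in\mathbb N$. Then $\ell\ll\Delta$, so we may round $t_1,t_2$ down to multiples of $\ell$.

Let $s_i$ be $s$ truncated to $i$ digits in base $e^{2\ell}$. Put $g_i=a_{i\ell}u_{s_i}$ for $i\ell\le t_1$ and $x_i=a_{i\ell}u_{s_i}x$ for $i\ell\le t_2$. Keep each sequence constant afterwards. On $\mathbb R^2\otimes V_x$ consider
$$Q^{(i)}=|g_i\,\cdot|^2\otimes\big((\|\bar c\|^H_{x_i})^2+e^{-2C_0\Delta}|\pi_{x_i}c|^2\big),$$
with $C_0$ a large constant. By (3.1), the first and last of these forms agree with $\mathfrak n_{0,0}^2$ and $\mathfrak n_{t_1,t_2}^2$ up to factors $e^{O(\Delta)}$.

Fix $\mathcal F_i=(\xi,s_i)$. For $z=\sigma+\sqrt{-1}\,e^{-2t'}$, modify $Q^{(i)}$ as follows. Replace $g_i$ by $a_{t'}u_\sigma g_i$ if $i\ell<t_1$. Take the Hodge norm at $a_{t'}u_\sigma x_i$ if $i\ell<t_2$. Keep $\pi_{x_i}$ fixed.

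This family is harmonic and uniformly Lipschitz. Indeed, its factors are constant, or the standard isometry onto $\mathrm{SL}_2/\mathrm{SO}(2)$, or as in (F2), and tensor products and direct sums of forms are totally geodesic maps. By (3.1) and the choice of $C_0$, at $t'=\ell$ the family is within a bounded factor of $Q^{(i+1)}$, with next digit $\lfloor e^{2\ell}\sigma\rfloor$.

Put $Y_i=[v]_{Q^{(i)}}$. If the next digit were uniform and independent of $(\mathcal F_i,v)$, Lemma 6 would give
$$\mathsf H(Y_{i+1}\mid Y_i,\mathcal F_{i+1})-\mathsf H(Y_i\mid Y_{i+1},\mathcal F_{i+1})\ge-O(\sqrt\ell).$$
Let $\delta_i=2\ell-\mathsf H(s_{i+1}\mid\mathcal F_i,v)$. The chain rule gives $\sum\delta_i\le\Delta$. By Pinsker's inequality, the true law is within total variation $\sqrt{\delta_i}$ of the independent one.

In each of the two conditional entropies above there are only $e^{O(\ell)}$ possible values given the conditioning. By the standard continuity bound for conditional entropy, each changes by $O(1+\ell\sqrt{\delta_i})$ on passing to the true law. Also $\mathsf I(Y_i;s_{i+1}\mid\mathcal F_i)\le\delta_i$. Hence
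$$\mathsf H(Y_{i+1}\mid\mathcal F_{i+1})-\mathsf H(Y_i\mid\mathcal F_i)\ge-O(\sqrt\ell+\ell\sqrt{\delta_i}+\delta_i).$$
The total loss is $O(t/\sqrt\ell+\sqrt{t\ell\Delta}+\Delta)=O(t^{3/4}\Delta^{1/4})$. Conditioning on the remaining digits of $s$ costs at most $\Delta$. ∎

## 4. An inverse theorem

The next lemma describes near-equality in (2.2). "With high probability" means with probability $1-o(1)$.

**Lemma 8.** *Let $n\to\infty$. Let $v$ be random in a fixed bounded subset of $\mathbb R^d\times\mathbb R^d$, let $\xi$ be discrete, and let $\operatorname{def}(s\mid\xi,v)=o(n)$. Suppose that, up to errors $o(n)$,*
$$\mathsf H([v]_n\mid\xi)=2\beta n,\qquad\mathsf H([v]_{n/2}\mid\xi)=\beta n,\qquad\mathsf H([v_1+sv_2]_n\mid\xi,s)\le\beta n.$$
*Then, on an extension of the probability space, there is a discrete $Z$ determining $\xi$, with $\mathsf I(Z;v,s\mid\xi)=o(n)$. It determines a subspace $W\subset\mathbb R^d$ and a point $v_0$ such that $\mathbb E\dim W=\beta+o(1)$ and, with high probability,*
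$$\operatorname{dist}(v,\ v_0+W\times W)\le e^{-n+o(n)}.$$

*Proof.* All constructions and entropies are conditional on $\xi$. Entropy identities hold up to $o(n)$.

Round $v$ and $s$ to the $e^{-n}$-grid. Regard the rounded $v$ as the line $L=\{(\sigma,v_1+\sigma v_2)\}$. Let $P\in\mathbb R^{1+d}$ be the grid point nearest to the point of $L$ whose height $\sigma$ is the rounded $s$. By the hypotheses and (2.2),
$$\mathsf H(P)=(\beta+1)n,\qquad\mathsf H(P\mid L)=n,\qquad\mathsf H(L\mid P)=\beta n.$$

*A chain of lines.* Start with a copy $P_0$ of $P$. Given $P_{i-1}$, sample $L_i$ from the conditional law of $L$. Given $L_i$, sample $P_i$ and $P_i'$ independently from the conditional law of $P$. For fixed $j$, the chain up to step $j$ has entropy
$$(\beta+1)n+j(\beta+2)n=(j+1)(\beta+1)n+jn.\tag{4.1}$$

By (2.1), with high probability the heights of $P_{i-1},P_i,P_i'$ are $e^{-o(n)}$-separated. Then, up to $e^{-n+o(n)}$,
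$$P_i=(1-\theta_i)P_{i-1}+\theta_iP'_i,\qquad P_j-P_0=\sum_{i\le j}\lambda_i(P_i'-P_0).$$
Here $|\theta_i|$ and $|1-\theta_i|$ lie between $e^{-o(n)}$ and $e^{o(n)}$, and $\lambda_i=\theta_i\prod_{i<i'\le j}(1-\theta_{i'})$. Put $\lambda=0$ on the exceptional event.

Let $Z_j=(P_0,P_1',\dots,P_j')$. From $Z_j$ and $[\lambda]_n$ we recover the $\theta_i$, and then the whole chain, up to $e^{o(n)}$ choices. Comparing (4.1) with the trivial upper bounds for the two entropies gives
$$\mathsf H(Z_j)=(j+1)(\beta+1)n,\qquad\mathsf H([\lambda]_n\mid Z_j)=jn.\tag{4.2}$$

*The ellipsoid spanned by $Z_j$.* Put
$$M_j=e^{-2n}\mathrm{Id}+\sum_{i\le j}(P_i'-P_0)(P_i'-P_0)^{\mathsf T},\qquad\nu_j=\tfrac12\log\det(e^{2n}M_j).$$
Let $\mathcal E_j$ be the image of the unit ball under $M_j^{1/2}$. Its $e^{-n}$-covering number is $\asymp e^{\nu_j}$.

Consider the singular values of $\lambda\mapsto\sum\lambda_i(P_i'-P_0)$. They show that $(Z_j,P_j)$ leaves at most $e^{jn-\nu_j+o(n)}$ choices for $[\lambda]_n$. So (4.2) gives
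$$\mathsf H(P_j\mid Z_j)\ge\mathbb E\nu_j.\tag{4.3}$$

We have $0\le\nu_j\le(d+1)n+O_j(1)$ and
$$\nu_{j+1}-\nu_j=\tfrac12\log\big(1+|M_j^{-1/2}(P'_{j+1}-P_0)|^2\big).$$
Let the range of $j$ grow slowly enough that all the errors above remain $o(n)$. By pigeonhole, some $j\ge1$ has $\mathbb E(\nu_{j+1}-\nu_j)=o(n)$. With high probability, both $P'_{j+1}$ and $P_j$ then lie in $P_0+e^{o(n)}\mathcal E_j$. By (4.2) and (4.3),
$$(\beta+1)n=\mathsf H(P_{j+1}'\mid Z_j)\le\mathbb E\nu_j\le\mathsf H(P_j\mid Z_j)\le(\beta+1)n.$$
Thus $\mathbb E\nu_j=(\beta+1)n$ and $\mathsf I(Z_j;P_j)=o(n)$.

Given $(v,s)$, sample $Z$ from the law of $Z_j$ conditional on $P_j=P$, and include $\xi$ in $Z$. Then $\mathsf I(Z;v,s\mid\xi)=o(n)$, and $(Z,L)$ has the law of $(Z_j,L_{j+1})$. With high probability this line passes through two points of $P_0+e^{o(n)}\mathcal E_j$ at separated heights. So its whole segment over $[0,1]$ lies in such a dilate.

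Let $\mathcal E'=\mathcal E_j\cap(\{0\}\times\mathbb R^d)$. Subtracting two such segments at heights 0 and 1 shows that, for some $v_0=v_0(Z)$,
$$v\in v_0+e^{o(n)}(\mathcal E'\times\mathcal E')\quad\text{with high probability.}$$

*The axes.* Up to factors $e^{o(n)}$, the semi-axes of $\mathcal E'$ are $e^{-t_i}$ with $0\le t_i\le n$. With high probability $\mathcal E_j$ has width $e^{o(n)}$ in the height direction. Hence $\mathbb E\sum(n-t_i)=\mathbb E\nu_j-n=\beta n$. On the other hand,
$$\beta n=\mathsf H([v]_{n/2}\mid Z)\le\mathbb E\sum(n-2t_i)_+.$$
Subtracting gives $\mathbb E\sum\min(t_i,n-t_i)=o(n)$. Take $W$ to be the span of the axes with $t_i<n/2$. ∎

## 5. Setting up the proof of Theorem 1

Suppose the theorem fails for some $\alpha,A$. Take a sequence of counterexamples with $C\to\infty$ and $\kappa\to0$. Asymptotic notation refers to this sequence, and we pass to subsequences freely.

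Normalize $\int f\,d\mu=0$ and $\|f\|=1$. The left side of (1.2) is then at most 1. So $N=\log(1/\delta)\to\infty$, and there is $\Delta$ with
$$\sqrt N\le\Delta=o(N),\qquad b,\ \operatorname{sys}(x)^{-1}\le e^\Delta,\qquad\int\operatorname{Err}_T\,d\rho\ge e^{-\Delta}.$$
Set
$$q=\lfloor\log(N/\Delta)\rfloor,\qquad\tau=N/q^5,\qquad R=q\tau,\qquad\epsilon=\tau^{3/4}\Delta^{1/4}.$$
Then $q\to\infty$, $q\le\log N$, $\Delta\le\epsilon$, and $q^B\epsilon=o(\tau)$ for every fixed $B$.

Let $\mathbb P=d\sigma\,d\rho(w)$ and $X_t=a_tu_\sigma(x+w)$.

### A bad event

Put $j_*=\lfloor(T-R/4)/\tau\rfloor$ and $L=T-j_*\tau\in[R/4,R/3]$. Define
$$F(y)=\int_0^1f(a_Lu_sy)\,ds.$$
For each $w$, the $\sigma$-averages of $F(X_{j_*\tau})$ and $f(X_T)$ differ by $O(e^{-2j_*\tau})$. So with probability at least $e^{-\Delta}/4$,
$$|F(X_{j_*\tau})|\ge e^{-\Delta}/4.\tag{5.1}$$

By Lemma 4(i), $\mathbb Ef_\emptyset(X_t)\le e^{O(\Delta)}$. Apply Markov's inequality, Lemma 4(ii), and a union bound over integer times. We get a fixed compact set $K$ and a constant $C_1$ such that the following holds outside probability $e^{-2\Delta}$.

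**(R)** In every subinterval of $[0,T]$ of length at least $C_1\Delta$, we have $X_t\in K$ for at least a quarter of the time, and at some integer time.

By pigeonhole, fix integers $t_j\in[j\tau,j\tau+C_1\Delta]$ for $0\le j\le j_*$ such that (5.1), (R) and all the conditions $X_{t_j}\in K$ hold on an event $\Omega$. This costs a factor $N^{O(q^5)}$, so $\mathbb P(\Omega)\ge e^{-O(\Delta)}$.

### Coordinates

Cover $K$ by finitely many small charts
$$X=g\cdot(y+v),\qquad v=(v_1,v_2)\in V_y^2.$$
Here $y+v$ has periods $(\operatorname{Re}y+v_1,\operatorname{Im}y+v_2)$. The matrix $g\in\mathrm{GL}_2^+(\mathbb R)$ is near $u_{1/2}$, with determinant fixed by the area condition. Assign each point of $K$ to a chart that contains it well in its interior.

The coordinate $v$ parametrizes the plane $E_X$ and is locally constant on orbits. From now on, $v$ and its cubes $[v]_r$ include the name of the chart.

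Put $s=g_{12}/g_{11}\in(0,1)$ and $s^-=g_{21}/g_{22}$. Then $g=l\,u_s=l'\,u_{s^-}^{\mathsf T}$, with $l$ lower triangular and $l'$ upper triangular.

The *plaque* $\Pi$ of $X$ is the chart together with $\operatorname{Im}X$. It determines $s^-$ and $s^-v_1+v_2$. So on one plaque, differences of values of $v$ have the form $(c,-s^-c)$, with $s^-$ small. By compactness, $X_{t_j}$ lies on only finitely many plaques.

### Regularization

For each $j$ and each $r\in\tau\mathbb Z\cap[0,2R]$, consider the $\mathbb P$-mass of the cube $[v]_r$ containing $X_{t_j}$. Cubes of mass below $e^{-N}$ have negligible total mass, and we discard them. Shrink $\Omega$ so that each of these $O(q^6)$ masses is constant on $\Omega$ up to a factor 2. We still have $\mathbb P(\Omega)\ge e^{-O(\Delta)}$.

Entropies and expectations now refer to $\mathbb P_\Omega=\mathbb P(\cdot\mid\Omega)$. Using the coordinates of $X_{t_j}$, define
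$$h_j(r)=\mathsf H([v]_r),\qquad U_j(r)=\mathsf H(\Pi,[v]_r).$$
Regularization bounds both the number of cubes that occur and their masses. This gives the following property.

**(H)** For $r\in\tau\mathbb Z\cap[0,2R]$, conditioning on any event of $\mathbb P_\Omega$-probability bounded below changes $h_j(r)$ by $O(\Delta)$.

Under $\mathbb P$, the law of $X_{t_j}$ is a mixture of uniform measures on horocycle arcs of length $\asymp1$. Each arc crosses the charts in $O(1)$ subarcs. On each subarc, $(\Pi,v)$ is constant and $s$ has derivative $\asymp1$. So under $\mathbb P_\Omega$, the law of $((\Pi,v),s)$ is at most $e^{O(\Delta)}$ times the product of a probability measure and Lebesgue measure. Hence
$$\operatorname{def}(s\mid\Pi,v)=O(\Delta).\tag{5.2}$$

### Linearization

Let $K'$ be a sufficiently large fixed compact neighbourhood of $K$, and let $\gamma$ be its constant in (F2). Fix an integer $\Lambda\ge16/\gamma$ and put $r_0=20\Lambda\tau$.

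Let $D=[v]_{r_0}$, with centre $v_D$, and let $x_D$ be $y+v_D$ scaled to area one. Identify $V_y$ with $V_{x_D}$ by projection along $E_{x_D}$. We use the norms $\mathfrak n_{t_1,t_2}$ with base point $x_D$ and the chart coordinate $s$.

For $0\le t\le2\Lambda\tau$, the point $a_tu_sx_D$ is within $o(1)$ of a bounded $G$-translate of $X_{t_j+t}$. The bound does not depend on $\Lambda$. So this point lies in $K'$ whenever $X_{t_j+t}\in K$. By (R) and (5.2), Lemma 7 applies with error $O(\epsilon)$.

**Lemma 9.** *Let $\tau/2\le t\le2\Lambda\tau$. Consider the points $X\in K$ with $X^+=a_tX\in K$, and mark the coordinates of $X^+$ by $+$. Let $J=[s]_{2t}$.*

*(a) The points with given $(D,J)$ fall into $O(1)$ classes. On each class, $\Pi^+$ is a function of $\Pi$, and $|v^+-\tilde v^+|\asymp\mathfrak n_{t,t}(v-\tilde v)$ for any two points.*

*(b) The points with given $[v^+]_{2r_0}$ and $[(s^-)^+]_{2t}$ fall into $O(1)$ classes. On each class, $(D,J)$ is constant and $\Pi$ is a function of $\Pi^+$.*

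*Proof.* (a) Fix $s_0\in J$. Then $X^+=g\,a_tu_{s_0}(y+v)$, with $g$ in a fixed compact set. The set $a_tu_{s_0}(y+D)$ has diameter $O(e^{2t-r_0})$. Divide the points according to the chart of $X^+$ and the position of $g$ in a fine finite cover.

On one class, the two systems of period coordinates are related by a single linear identification. This gives the claim about plaques. Moreover, $v^+$ is the transverse coordinate of $g_0a_tu_{s_0}(y+v)$ for one fixed $g_0$. The transverse coordinate is a fixed smooth submersion with kernel $\mathbb R^2\otimes E$.

By Taylor's formula, $v^+-\tilde v^+$ is therefore a vector of size $\asymp\mathfrak n_{t,t}(v-\tilde v)$ plus an error $O(e^{4t-r_0}|v-\tilde v|)$. The error is negligible, since $\mathfrak n_{t,t}\gg e^{-2t}|\cdot|$ and $r_0\ge10t$.

(b) Similarly, $X=g\,a_{-t}u_{s_0}^{\mathsf T}(y^+ +v^+)$ for a fixed $s_0$, with $g$ in a compact set and $g_{12}=O(e^{-2t})$. Divide into classes as before. Two points of one class differ by a matrix near the identity with upper right entry $O(e^{-2t})$, and by a displacement $O(e^{2t-2r_0})$. So their $v$-coordinates differ by $O(e^{-r_0})$ and their $s$-coordinates by $O(e^{-2t})$. A further bounded subdivision finishes the proof. ∎

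Define
$$\Phi_j(r;t_1,t_2)=\mathsf H(D)+\mathsf H([v]_{e^r\mathfrak n_{t_1,t_2}}\mid D,s).$$
Let $r\ge2r_0$, and let $t=t_{j'}-t_j$ with $j<j'\le j+\Lambda$. Then
$$h_{j'}(r)\ge\Phi_j(r;t,t)-O(\Delta),\qquad\Phi_j(r;t_1,t_2)\ge h_j(r)-O(\epsilon).\tag{5.3}$$
The second inequality is Lemma 7. For the first, Lemma 9(b) gives
$$h_{j'}(r)+2t+O(1)\ge\mathsf H(D,J,[v^+]_r).$$
Now use $\mathsf H(J\mid D)=2t+O(\Delta)$ and Lemma 9(a).

For $t=t_{j+1}-t_j$ and $r\ge2r_0$ we also have
$$U_{j+1}(r)\ge U_j(r+t)+2t-O(\epsilon),\tag{5.4}$$
$$U_{j+1}(r)\le U_j(r)+2t+\mathsf H([v]_{e^r\mathfrak n_{t,t}}\mid[v]_r,s)+O(\Delta).\tag{5.5}$$
Inequality (5.5) follows from Lemma 9(a) and (5.2).

For (5.4), recall that $\Pi^+$ determines $(s^-)^+$. So Lemma 9 and (5.2) give
$$U_{j+1}(r)\ge\mathsf H(\Pi,D)+2t+\mathsf H([v]_{e^r\mathfrak n_{t,t}}\mid\Pi,D,s)-O(\Delta).$$
On differences $(c,-s^-c)$ within one plaque, $\mathfrak n_{t,t}\asymp e^t\mathfrak n_{0,t}$. Now apply Lemma 7 with $\xi=(\Pi,D)$.

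## 6. Proof of Theorem 1

### Step 1. The entropy is not full

By (F3),
$$\|F\|_2^2=\int_0^1\!\!\int_0^1\langle f\circ u_{e^{2L}(s-s')},f\rangle\,ds\,ds'\ll e^{-cR}.$$
The function $F$ is $O(e^{2R/3})$-Lipschitz. It also satisfies $|F(gy)-F(y)|\ll\|g-\mathrm{Id}\|$. To see this, write $u_sg=l\,u_{\tilde s}$ with $l$ lower triangular. Both $a_Ll\,a_{-L}$ and the map $s\mapsto\tilde s$ (in $C^1$) are then within $O(\|g-\mathrm{Id}\|)$ of the identity.

Replacing $F$ by $F\circ a_{j_*\tau-t_{j_*}}$ preserves the $L^2$ norm and multiplies these Lipschitz constants by $e^{O(\Delta)}$. By (5.1), over each cube $[v]_R$ that occurs at time $t_{j_*}$, this function has modulus at least $e^{-\Delta}/8$ on a set of measure at least $e^{-2dR-O(\Delta)}$. These sets have bounded overlap, so at most $e^{(2d-c)R+O(\Delta)}$ cubes occur.

By (5.3), $h_{j+1}(R)\ge h_j(R)-O(\epsilon)$. Hence, for a fixed $c_0>0$,
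$$h_j(R)\le(2d-c_0)R\qquad\text{for all }j\le j_*.\tag{6.1}$$

### Step 2. A stationary interval that produces entropy

Cut $[0,1]\times\mathcal B_x$ into $e^{O(\Delta)}$ convex pieces whose images at time $t_0$ have diameter $o(1)$. Each image meets $O(1)$ plaques, so $U_0(R)=O(R)$.

On one piece, the chart norm and $\|\cdot\|_x$ agree up to $e^{O(\Delta)}$. The coordinate $v$ determines the plane $\operatorname{span}(\operatorname{Re}x+w,\operatorname{Im}x)$. Within this plane, $\operatorname{Re}x+w$ is identified by its symplectic pairings with $\operatorname{Re}x$ and $\operatorname{Im}x$. Hence $\|w-\tilde w\|_x\le e^{O(\Delta)}|v-\tilde v|$ for two points of the piece in the same chart. So (1.1) gives
$$U_0(N-t_0)\ge\alpha N-O(\Delta).$$
Iterate (5.4), at the scales $N-t_j$, up to $j_1=q^5-q^2$. Since $N-t_{j_1}=o(N)$, we obtain
$$U_{j_1}(R)-U_0(R)\ge(2+\alpha)N-o(N).\tag{6.2}$$

Divide $[0,j_1]$ into blocks of $q^2$ steps. The sum of $h_j(r)$ over $r\in\tau\mathbb Z\cap[2r_0,2R]$ is $O(q^2\tau)$. Each term decreases by at most $O(\epsilon)$ per step. So the sum increases by more than $\tau/\sqrt q$ on only $O(q^{5/2})$ of the $q^3-1$ blocks.

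By (5.5), $U_j(R)$ increases by $O(\tau)$ per step, so those blocks contribute at most $o(N)$ to (6.2). Therefore some block $[j_0,j_0+q^2]$ satisfies both
$$h_j(r)=h_{j_0}(r)+o(\tau)\quad\text{for }j\text{ in the block},\tag{6.3}$$
$$U_{j_0+q^2}(r)-U_{j_0}(r)\ge(2+\alpha-o(1))\,q^2\tau.\tag{6.4}$$
These hold uniformly for $r\in\tau\mathbb Z\cap[2r_0,2R]$. In (6.4), changing the scale from $R$ to $r$ costs only $O(R)=o(q^2\tau)$.

### Step 3. The projections $v_1+sv_2$ are as small as possible

Let $\langle\cdot\rangle$ denote the average over $r\in\tau\mathbb Z\cap[3r_0,R]$. Put $G_j(r)=\Phi_j(r;3\tau,0)-h_j(r)$. By (5.3), $G_j(r)\ge-O(\epsilon)$. We claim that
$$\langle|G_j|\rangle=o(\tau)\qquad(j_0\le j\le j_0+q^2-\Lambda).\tag{6.5}$$

Let $t=t_{j+\Lambda}-t_j$, $t'=3\tau$ and $t''=t-t'$. By (R) and (F2), the total variation of $\log\|\bar c\|^H$ along $a_{[0,t]}u_sx_D$ is at most $(1-\gamma/4)t$. By (3.1), in unit time the relative coordinate of $c$ changes by at most $e^{O(\Delta)}\|\bar c\|^H$. Summing these changes, in either time direction, and using $\Lambda\gamma\ge16$, we get
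$$e^{-t''}\|\cdot\|_{s,0}\le\|\cdot\|_{s,t}\le e^{t''}\|\cdot\|_{s,0}.\tag{6.6}$$

For $a,a'=O(\tau)$, define
$$\varphi_0(a,a')=\Big\langle\mathsf H\big([v_1+sv_2]_{e^{r+a}\|\cdot\|_{s,0}},\,[v_2]_{e^{r+a'}\|\cdot\|_{s,0}}\ \big|\ D,s\big)\Big\rangle.$$
Define $\varphi_1$ in the same way, but with $\|\cdot\|_{s,t}$ in the first cell. Define $\varphi_2$ with $\|\cdot\|_{s,t}$ in both cells.

Each entropy being averaged equals $h_j(r)-\mathsf H(D)+O(\tau)$. Shifting $r$ by three grid steps changes the average of the $O(\tau)$ term by $O(\tau/q)$. Thus, with $\theta=\langle h_j(r+t')-h_j(r)\rangle$,
$$\varphi_i(a+t',a'+t')=\varphi_i(a,a')+\theta+o(\tau).$$
Up to errors $o(\tau)$, we therefore have
$$\begin{aligned}
\varphi_2(t,-t)-\varphi_2(t'',-t'')&=\varphi_2(t''+2t',-t'')-\varphi_2(t'',-t'')-\theta\\
&\ge\varphi_1(t''+2t',0)-\varphi_1(t'',0)-\theta\\
&=\varphi_1(t'',-2t')-\varphi_1(t'',0)+\theta\\
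&\ge\varphi_0(0,-2t')-\varphi_0(0,0)+\theta\\
&=\varphi_0(t',-t')-\varphi_0(0,0)=\langle G_j\rangle.
\end{aligned}$$
Both inequalities say that finer conditioning lowers entropy, and both use (6.6). In the first, we refine the conditioning cell of $v_2$. In the second, we coarsen the conditioning cell of $v_1+sv_2$ in an entropy that appears with a minus sign.

By (5.3), the left side is at most $\langle h_{j+\Lambda}-h_j\rangle+O(\epsilon)$. This is $o(\tau)$ by (6.3), which proves (6.5).

Write $D'=[v]_{r-3\tau}$. By (5.2),
$$G_j(r)=\mathsf H([v_1+sv_2]_{r+3\tau}\mid D',s)-\big(h_j(r)-h_j(r-3\tau)\big)+O(\Delta).\tag{6.7}$$
By (2.2), the second difference $h_j(r+3\tau)-2h_j(r)+h_j(r-3\tau)$ is at most $2G_j(r)+O(\Delta)$. Its average telescopes to $O(\tau/q)$. So the average of its absolute value is $o(\tau)$.

By (6.1), a proportion of the scales $r$ that is bounded below satisfies
$$h_{j_0}(r+3\tau)-h_{j_0}(r-3\tau)\le(2d-c_0/2)\,6\tau.$$
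We can therefore fix one scale $r$ and, along a subsequence, a number $\beta<d$ such that
$$h_j(r\pm3\tau)=h_j(r)\pm6\beta\tau+o(\tau)\quad\text{throughout the block},\tag{6.8}$$
and such that $G_j(r)=o(\tau)$ for all but $o(q^2)$ indices $j$ in the block. Call those indices *good*.

### Step 4. A subspace without volume growth

Let $j$ be good. By (5.2), (6.7) and (6.8), Lemma 8 applies to the rescaled position of $v$ in $D'$, with $\xi=D'$ and $n=6\tau$. It gives $Z$ and $W$. The errors are uniform in $j$, because the lemma applies to every sequence of good indices.

We claim that $\beta$ is an integer $k$, and that $\dim W=k$ with high probability. Suppose that $\dim W=k'<\beta$ with probability bounded below, and condition on this event. By (H) and (6.8), we still have $\mathsf H([v]_{r+3\tau}\mid D')=2\beta n+o(n)$. We also still have $\mathsf I(Z;v\mid D')=o(n)$. But $\mathsf H([v]_{r+3\tau}\mid Z)\le2k'n+o(n)$, a contradiction. Since $\mathbb E\dim W\to\beta$, the claim follows. Redefine $W$ on the exceptional event so that its dimension is always $k$.

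Let $t=t_{j+1}-t_j$. Let $\lambda_1,\dots,\lambda_k$ be the singular values of the identity map of $W$ from $\|\cdot\|_{s,0}$ to $\|\cdot\|_{s,t}$, computed with comparable Euclidean norms. By (F1), $e^{-t}\ll\lambda_i\ll e^t$. Put $\mathcal V=\sum\log\lambda_i$.

On $W\times W$, the norm $\mathfrak n_{t,t}$ has singular values $\asymp e^t\lambda_i\gg1$ and $\asymp e^{-t}\lambda_i\ll1$. With high probability $v$ is within $e^{-r-3\tau+o(\tau)}$ of $v_0+W\times W$. This is much smaller than every side of the cell $Y=[v]_{e^r\mathfrak n_{t,t}}$. Counting cells along $W\times W$ gives
$$\mathsf H(Y\mid[v]_r,s,Z)\le k\tau+\mathbb E\mathcal V+o(\tau),\tag{6.9}$$
$$\mathsf H([v]_{r+3\tau}\mid Y,s,Z)\le6k\tau-2\mathbb E\mathcal V+o(\tau).\tag{6.10}$$

Since $\mathsf H([v]_{r+3\tau}\mid s,Z)=12k\tau+o(\tau)$, inequality (6.10) gives
$$\mathsf H(Y\mid D',s)\ge6k\tau+2\mathbb E\mathcal V-o(\tau).$$
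Given $(D,s)$, the cell $Y$ determines $D'$ up to $O(1)$ choices. Hence $\Phi_j(r;t,t)\ge h_j(r)+2\mathbb E\mathcal V-o(\tau)$. By (5.3) and (6.3),
$$\mathbb E\mathcal V\le o(\tau).\tag{6.11}$$

Removing $Z$ from the conditioning in (6.9) costs $o(\tau)$. So (5.5) gives
$$U_{j+1}(r)-U_j(r)\le(2+k)\tau+o(\tau)$$
for good $j$. Each of the other $o(q^2)$ steps contributes at most $O(\tau)$. Comparing with (6.4), we conclude that
$$\alpha\le k\le d-1.$$
If $\alpha>d-1$, this is already a contradiction. Otherwise $\alpha_*<d-1$, and the definition of $\alpha_*$ gives $k>d_*$ and $m<k<d$.

### Step 5. The limit measure

Choose a good $j\ge j_0+q^2/2$. Consider the law on $\mathrm{Gr}_k(V)$ of $(a_tu_sx_D,W)$, with $t$ uniform in $[0,\tau]$. We show that a limit $\omega$ of these laws contradicts Lemma 5.

*No mass at infinity or on proper submanifolds.* Fix $\mathcal N\subsetneq\mathcal M$, possibly empty. Over $K$, it has finitely many local sheets, each of transverse dimension at most $2d_*$. So, within each cube $D'$, the $e^{-2R}$-neighbourhood of $\mathcal N$ meets $O(e^{12d_*\tau})$ cubes $[v]_{r+3\tau}$.

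Since $k>d_*$, property (H) and (6.8) show that $X_{t_{j_0}}$ lies in this neighbourhood with $\mathbb P_\Omega$-probability $o(1)$. By (F4), with high $\mathbb P_\Omega$-probability, $f_{\mathcal N}(X_{t_{j_0}})\le e^{O(R)}$.

We have $(t_j-t_{j_0})/R\to\infty$. Apply Lemma 4(i) and Markov's inequality under $\mathbb P$, and divide by $\mathbb P(\Omega)\ge e^{-O(\Delta)}$. This shows that $f_{\mathcal N}(X_{t_j})\le e^{O(\Delta)}$ with high $\mathbb P_\Omega$-probability.

Since $\Delta=o(\tau)$, Lemma 4(ii) now gives the following for each fixed $\eta>0$. With high $\mathbb P_\Omega$-probability, $f_{\mathcal N}(X_{t_j+t})\le B_\eta$ for all but a proportion $\eta$ of $t\in[0,\tau]$. At those times $a_tu_sx_D$ lies in a fixed compact subset of $\mathcal M\setminus\mathcal N$.

So the laws are tight, and the projection of a limit $\omega$ gives mass zero to every proper $\mathcal N$.

*Invariance.* The measure $\omega$ is $a_t$-invariant by construction. Both $x_D$ and $W$ are functions of $Z$, and
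$$\operatorname{def}(s\mid Z)=\operatorname{def}(s\mid D')+\mathsf I(s;Z\mid D')=o(\tau).$$
Fix $\ell$ with $e^{2\ell}\in\mathbb N$. Write $s=s_i+e^{-2i\ell}s^{(i)}$, where $s_i$ is the truncation to $i$ digits in base $e^{2\ell}$. Then
$$a_{i\ell+t}u_s=a_tu_{s^{(i)}}\,a_{i\ell}u_{s_i}.$$
Consider any fixed number of leading digits of $s^{(i)}$. By the chain rule and Pinsker's inequality, for all but $o(\tau)$ indices $i\le\tau/\ell$, these digits are within $o(1)$ of being uniform and independent of $(Z,s_i)$. Consequently $\omega$ is an average of measures
$$\frac1\ell\int_0^\ell\!\!\int_0^1\delta_{a_tu_\sigma z}\,d\sigma\,dt,\qquad z\in\mathrm{Gr}_k(V).$$
A fixed $u_{s_0}$ moves each such measure by $O(|s_0|/\ell)$ in total variation. Since $\ell$ is arbitrary, $\omega$ is invariant under every $u_{s_0}$.

By (F5), $\omega$ therefore projects to $\mu$. Lemma 5 gives $\int\mathcal J\,d\omega>0$. But (6.11) gives
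$$\int\mathcal J\,d\omega=\lim\mathbb E\mathcal V/\tau\le0.$$
This contradiction proves Theorem 1. ∎
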